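\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\tc}{\mathcal{V}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\qc}{\mathcal{Q}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\prop}[1]{\langle #1\rangle}
\DeclareMathOperator{\holant}{Holant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vtx}{vert}

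\title{Rewiring, Bounded Treewidth,\\ and the Converse of the Holant Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Young proved two partial converses of Valiant's Holant theorem. Finite signature sets that agree on every signature grid have intersecting $\gl_q$-orbit closures, and quantum-nonvanishing bipartite sets that agree on every grid lie in one orbit. We strengthen both.

(I) On a domain of size $q$, every signature grid is a linear combination of grids with the same vertices and treewidth at most $6q^2+4$. The coefficients do not depend on the signatures, and the bound does not depend on their number or their arities. The order $q^2$ is optimal in this statement, already for ternary signatures.

(II) Two arbitrary signature sets, finite or infinite, agree on the grids of treewidth at most $6q^2+4$ if and only if their orbit closures intersect, and if and only if a holographic transformation relates them after vanishing quantum gadgets are subtracted.

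It follows that quantum-nonvanishing needs to be checked only at the shapes of the given signatures. We also obtain treewidth bounds for non-bipartite Holant and for homomorphism indistinguishability over graphs of bounded degree.
\end{abstract}

\section{Introduction}
A tensor network built from matrices is a union of cycles, so its treewidth is at most two. Two complex $q\times q$ matrices $F$ and $G$ that give equal values to all these networks need not be similar, but the Jordan decomposition accounts for the failure. There are polynomials $p$ and $p'$ such that $p(F)$ and $p'(G)$ are nilpotent and $F-p(F)$ is similar to $G-p'(G)$. With tensors of arity three, networks can have any treewidth, and there is no Jordan normal form. We show that both features of the matrix case nevertheless survive for every set of tensors.

\paragraph{The Holant Theorem and Its Converse.}
A \emph{signature grid} is a graph whose vertices carry tensors over $\kk^q$, called \emph{signatures}. Its \emph{Holant value} is its contraction as a tensor network. By Valiant's Holant theorem \cite{Val}, a change of basis $T\in\gl_q$, or \emph{holographic transformation}, preserves all Holant values. Xia \cite{Xia} conjectured that sets with the same Holant values are always related in this way. This is true for real non-bipartite Holant \cite{You}, but vanishing signatures refute it in general \cite{CGW}.

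Cai and Young \cite{CY} proved two substitutes. First, finite complex sets $\fc$ and $\gc$ agree on all grids exactly when their $\gl_q$-orbit closures intersect. Second, bipartite sets that agree on all grids lie in one orbit provided both are \emph{quantum-nonvanishing}. This means that no nonzero linear combination of gadget signatures, of any arity, is invisible to all grids. Zhou \cite[Theorems 4.25 and 4.26]{Zho} has since given an orthogonal version of the first theorem and described the span of the gadgets at a closed orbit. All of these criteria quantify over grids of unrestricted structure.

\paragraph{Treewidth and Indistinguishability.}
For graph homomorphisms, treewidth is the standard measure of the strength of a test. Counts from graphs of treewidth at most $k$ capture the $k$-dimensional Weisfeiler--Leman algorithm \cite{Dvo,DGR}, and treewidth $\Theta(q)$ is necessary and sufficient to identify graphs on $q$ vertices \cite{CFI}. Sufficiency rests on the ability to merge vertices, which in Holant terms requires equality signatures of every arity. A general signature set offers no such operation. Treewidth also controls the cost of contracting a network of bounded degree \cite{MS}. It is therefore natural to ask whether grids of small treewidth determine all Holant values.

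\paragraph{Bounds from Invariant Theory.}
Holant values span the polynomial invariants of $\gl_q$ \cite{GW,CY}. Degree bounds for invariants \cite{Der} thus limit the number of vertices of the grids that must be examined. Such bounds depend on the arities, and exponential degrees are known to be necessary for several tensor actions \cite{DM20,AMN}. We know of no earlier bound on the treewidth of these grids that depends on $q$ alone.

\paragraph{Our Results.}
To \emph{rewire} a grid is to keep its vertices and signatures and to reconnect its edges.

\begin{theorem*}[first main theorem, Theorems \ref{thm:rewire} and \ref{thm:lower}]
Every signature grid $\Omega$ on domain size $q$ has rewirings $\Omega_1,\ldots,\Omega_m$ of treewidth at most $6q^2+4$ such that, for some $c_1,\ldots,c_m\in\mathbb Q$,
\[
\holant(\Omega)=\sum_{i=1}^m c_i\holant(\Omega_i)
\]
for every choice of signatures at the vertices. The bound cannot be replaced by $o(q^2)$, even for cubic grids.
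\end{theorem*}

In other words, the invariants of $\gl_q$ in all tensor representations are spanned by contraction diagrams of treewidth $O(q^2)$. We combine this with a Jordan decomposition for signature sets to get a converse of the Holant theorem that assumes neither finiteness nor nonvanishing.

\begin{theorem*}[second main theorem, Theorem \ref{thm:converse}]
For signature sets $\fc=(F_i)$ and $\gc=(G_i)$ of matching shapes, on domain size $q$, over an algebraically closed field of characteristic $0$, the following are equivalent.
\begin{enumerate}[label=(\arabic*),nosep]
\item $\fc$ and $\gc$ agree on every connected grid of treewidth at most $6q^2+4$.
\item $\fc$ and $\gc$ agree on every grid.
\item The $\gl_q$-orbit closures of $\fc$ and $\gc$ intersect.
\item There are $T\in\gl_q$, $\fc$-vanishing signatures $Z_i$ and $\gc$-vanishing signatures $Z_i'$ such that $T\cdot(F_i-Z_i)=G_i-Z_i'$ for every $i$.
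\end{enumerate}
\end{theorem*}

The first main theorem of \cite{CY} is $(2)\Leftrightarrow(3)$ for finite complex sets. The second is $(2)\Rightarrow(4)$ for bipartite sets with no nonzero vanishing signatures.

The order $q^2$ in (1) is optimal if $(1)\Leftrightarrow(2)$ is required for signatures with values in any commutative $\mathbb Q$-algebra, which is the generality in which we prove it. The same order is optimal for spanning the gadgets of a single $0/1$-valued set. We do not know whether it is needed to distinguish two sets with values in a field. There the best bound lies between $\Omega(q)$ and $6q^2+4$.

Most of the work is in the first main theorem. Its key step is a separator theorem, proved by gluing local solutions on a blow-up of the space of $q\times q$ matrices. The gluing is modelled on geometric proofs of the Brian\c{c}on--Skoda theorem \cite{LT}, \cite[Section 9.6]{Laz}. The local step borrows from cellular resolutions \cite{BS} and from the rounding of vector sums \cite{BG}. The Jordan decomposition is an application of Luna's slice theorem \cite{Lun}. Its closest relatives are the Jordan decomposition of a vector in a representation \cite{GV}, the splitting theorems of Andr\'e, Kahn and O'Sullivan for tensor categories \cite{AK}, and the duality theorem of Derksen and Makam \cite{DM23}.

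\section{Background and Preliminaries}
The field $\kk$ is algebraically closed of characteristic $0$, and $q\ge1$. Put $V=\kk^q$ and $\tc_{\ell,r}=V^{\otimes\ell}\otimes(V^*)^{\otimes r}$, and let $\tc$ be the union of these spaces. An element of $\tc_{\ell,r}$ is a \emph{signature} of \emph{shape} $(\ell,r)$, with $\ell$ left and $r$ right inputs. A \emph{signature set} is an indexed family $\fc=(F_i)$, possibly infinite. Two sets are \emph{bijective} if they have the same index set and the same shape at each index.

\subsection{Wirings, Grids, and Gadgets}
\begin{definition}[Frame, wiring]
A \emph{frame} has a vertex set $[n]$ and a finite set $\Pi$ of \emph{ports}. Each port belongs to one vertex and is either left or right, and the ports of each kind at a vertex are ordered. A \emph{wiring} $\omega$ is a perfect matching between the left and the right ports. It defines a multigraph on $[n]$.

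Let $M=\bigotimes_{p\in\Pi}V_p$, where $V_p=V$ for left ports and $V_p=V^*$ for right ports. The standard basis $(e_\kappa)$ of $M$ is indexed by the maps $\kappa:\Pi\to[q]$. The \emph{wiring tensor} $[\omega]\in M$ is the sum of those $e_\kappa$ for which $\kappa$ takes equal values at the two ends of each edge.
\end{definition}

An \emph{$\fc$-grid} $\Omega$ is a wiring $\omega$ together with a signature $F_v\in\fc$ of the appropriate shape at each vertex $v$. Its value is
\begin{equation}\label{eq:holant}
\holant(\Omega)=\sum_{\kappa:\Pi\to[q]}[\omega]_\kappa\prod_{v\in[n]}F_v(\kappa|_v).
\end{equation}
This is the Bi-Holant setting of \cite{CY}, which contains bipartite Holant. We omit vertexless loops, each of which only contributes a factor $q$. Bijective sets $\fc$ and $\gc$ \emph{agree} on a grid if replacing each $F_i$ by $G_i$ preserves its value. They are \emph{indistinguishable} if they agree on all grids.

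A \emph{gadget} is a grid that may also have dangling edges, including bare wires. Fixing the values on the dangling ends defines its signature. Let $\prop\fc_{\ell,r}$ be the span of the signatures of $\fc$-gadgets of shape $(\ell,r)$, and let $\prop\fc$ be the union of these spaces. Its elements are the \emph{quantum gadget} signatures. A gadget built from members of $\prop\fc$ again has its signature in $\prop\fc$. We write $\langle K,K'\rangle$ for the full contraction of $K\in\tc_{\ell,r}$ with $K'\in\tc_{r,\ell}$.

\begin{definition}[Vanishing \cite{CY}]
A signature $K\in\prop\fc_{\ell,r}$ is \emph{$\fc$-vanishing} if $\langle K,K'\rangle=0$ for all $K'\in\prop\fc_{r,\ell}$. The set $\fc$ is \emph{$(\ell,r)$-quantum-nonvanishing} if this forces $K=0$. It is \emph{quantum-nonvanishing} if that holds at every shape.
\end{definition}

A \emph{tree decomposition} of a multigraph is a tree with a bag of vertices at each node, such that the bags containing any given vertex form a nonempty subtree and the ends of each edge share a bag. The \emph{treewidth} is the least possible size of a largest bag, minus one. For a wiring, grid or gadget it refers to the multigraph of vertices and internal edges.

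\subsection{Transformations and Invariants}
The group $\gl_q$ acts on $\tc_{\ell,r}$ by $T\cdot F=T^{\otimes\ell}F(T^{-1})^{\otimes r}$. This action commutes with the formation of gadgets, which for grids is the Holant theorem. A finite set is a point of a finite direct sum $W$ of spaces $\tc_{\ell,r}$, and its orbit closure is taken in the Zariski topology of $W$. For an infinite set, $\mathcal H\in\overline{\gl_q\fc}$ means that $\mathcal H|_J\in\overline{\gl_q\,\fc|_J}$ for every finite set $J$ of indices. Over $\mathbb C$ this is the closure in the product of the Euclidean topologies.

Reductive groups may be disconnected. Rational representations of a reductive group $H$ are completely reducible. We write $x\mapsto x^H$ for the equivariant projection onto the invariants, and $\tc^H$ for the $H$-invariant signatures. We use the following classical facts, for reductive $H\subset\gl_q$ and $W$ as above. See \cite{GW,MFK,PV}.

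\begin{enumerate}[label=(I\arabic*)]
\item\label{fft} (First Fundamental Theorem.) The $\gl_q$-invariants in a tensor product of copies of $V$ and $V^*$ are spanned by wiring tensors.
\item\label{polar} (Polarization.) Every $H$-equivariant polynomial map $W\to\tc_{\ell,r}$ is a sum of contractions of copies of its arguments with members of $\tc^H$. In particular, by \ref{fft}, the $\gl_q$-invariant polynomials on $W$ are spanned by Holant values.
\item\label{extend} An equivariant morphism from a closed $H$-stable subvariety of $W$ to a finite-dimensional $H$-module extends to an equivariant polynomial map on $W$.
\item\label{closed} Every $H$-orbit closure in $W$ contains exactly one closed orbit. Invariant polynomials separate closed orbits, and the points of a closed orbit have reductive stabilizers.
\item\label{affine} The quotient $\gl_q/H$ is an affine variety.
\item\label{luna} (Luna \cite[Section III.1]{Lun}.) An affine $H$-variety whose only invariant functions are the constants admits an equivariant morphism onto its closed orbit.
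\end{enumerate}

\section{The Rewiring Theorem}
\begin{theorem}[first main theorem]\label{thm:rewire}
Every wiring tensor is a rational linear combination of tensors of wirings of the same frame that have treewidth at most $6q^2+4$.
\end{theorem}

By \eqref{eq:holant}, this gives the identity stated in the introduction. Wiring tensors have rational entries, so it suffices to find a combination over $\kk$. We will deduce the theorem from the following separator statement.

\begin{proposition}\label{prop:separator}
Let $X$ be a set of vertices of a frame, with $|X|$ even. Then $M^{\gl_q}$ is spanned by the tensors of wirings whose vertices have a partition $(A,S,B)$ with no edge between $A$ and $B$ and with
\[
|S|\le 2q^2+1,\qquad |A\cap X|\le |X|/2,\qquad |B\cap X|\le |X|/2 .
\]
\end{proposition}

Fix the frame and $X$ until the end of Section \ref{sec:glue}, and put $N=q^2$. For $P\subset\Pi$ and an invertible matrix $g$, let $g_P$ be the operator on $M$ by which $g$ acts on the factors in $P$ only. It acts as $g$ on a copy of $V$ and as $g^{-\top}$ on a copy of $V^*$. Write $\kk[g]_{\le j}$ for the polynomials of degree at most $j$ in the entries of $g$.

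The plan is to write an invariant $f$ as $\sum_P g_P\,m_P(g)$, where each $m_P$ is a polynomial of degree at most $N$ and each $P$ divides the ports of only a few vertices. The first lemma shows that such an expression produces small cuts.

\begin{lemma}\label{lem:cut}
Let $\mathcal P$ be a family of subsets of $\Pi$, and let $f\in M^{\gl_q}$. Suppose there are $m_P\in M\otimes\kk[g]_{\le N}$ such that
\[
f=\sum_{P\in\mathcal P}g_P\,m_P(g)\qquad\text{for all }g\in\gl_q .
\]
Then $f$ is a linear combination of tensors of wirings, each of which has at most $N$ edges between $P$ and $\Pi\setminus P$ for some $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $E_P$ be the space of those $m\in M$ for which $a\mapsto a_P^{-1}m$ is a polynomial of degree at most $N$ in the entries of $a\in\gl_q$. Let $\int:\kk[\gl_q]\to\kk$ be the translation-invariant functional with $\int1=1$, and put $f_P=\int g_P\,m_P(g)\,dg$. Then $f=\sum_Pf_P$, and
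\[
a_P^{-1}f_P=\int(a^{-1}g)_P\,m_P(g)\,dg=\int g_P\,m_P(ag)\,dg ,
\]
so $f_P\in E_P$. The identity $a_P^{-1}b_\Pi=b_\Pi(b^{-1}ab)_P^{-1}$ shows that $E_P$ is a $\gl_q$-submodule of $M$. After projecting onto the invariants, we may therefore assume that each $f_P$ is an invariant element of $E_P$.

Fix $P$, put $Q=\Pi\setminus P$, and write $M=M_P\otimes M_Q$. View $f_P$ as an equivariant map $M_P^*\to M_Q$, with image $U$. By invariance $a_Qf_P=a_P^{-1}f_P$, so the matrix coefficients of $U$ lie in $\kk[g]_{\le N}$. Hence $U$ embeds in a sum of copies of $\kk[g]_{\le N}$, on which $\gl_q$ acts by right translation. The latter module is a quotient of a sum of powers $V^{\otimes j}$ with $j\le N$. By complete reducibility, $U$ is a direct summand of such a sum.

Consequently $f_P$ is a sum of compositions of equivariant maps $M_P^*\to V^{\otimes j}\to M_Q$ with $j\le N$. By \ref{fft}, both maps are combinations of wiring tensors. The composition of two such wirings is a wiring with $j$ edges between $P$ and $Q$.
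\end{proof}

\subsection{A Highly Connected Family of Cuts}
We now choose $\mathcal P$. Identify each subset of $\Pi$ with a vertex of the cube $[0,1]^\Pi$. Faces of polytopes are always nonempty. Let
\[
\Delta=\Big\{\theta\in[0,1]^n:\sum_{v\in X}\theta_v=|X|/2\Big\},
\]
and let $\iota:\Delta\to[0,1]^\Pi$ give each port the coordinate of its vertex. Since $|X|$ is even, the vertices of $\Delta$ are $0/1$ vectors.

For a face $\tau$ of $\Delta$, let $A(\tau)$ and $B(\tau)$ be the sets of coordinates that are identically $1$ and identically $0$ on $\tau$, and let $S(\tau)$ be the rest. Then $\tau$ is cut out of a cube of dimension $|S(\tau)|$ by one equation, and it meets the interior of that cube. This and the equation of $\Delta$ give
\begin{equation}\label{eq:face}
|S(\tau)|\le\dim\tau+1,\qquad |A(\tau)\cap X|\le|X|/2,\qquad |B(\tau)\cap X|\le|X|/2 .
\end{equation}
Let $\square_\tau$ be the face of $[0,1]^\Pi$ on which the ports of $A(\tau)$ equal $1$ and the ports of $B(\tau)$ equal $0$. It contains $\iota(\tau)$, and $\tau'\subset\tau$ implies $\square_{\tau'}\subset\square_\tau$.

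\begin{definition}[$\mathcal P$, $\qc$]
Let $\mathcal P$ consist of the vertices of all $\square_\tau$ with $\dim\tau\le N$. Let $\qc$ be the set of pairs $(\tau,\sigma)$ in which $\tau$ is a face of $\Delta$, $\sigma$ is a face of $\square_\tau$, and both have dimension at most $N$. Order $\qc$ by inclusion in both coordinates. For $x=(\tau,\sigma)$, let $\vtx(x)\subset\mathcal P$ consist of the vertices of $\sigma$ and the images under $\iota$ of the vertices of $\tau$.
\end{definition}

Topological terms applied to a poset refer to its order complex, and $k$-connected includes nonempty. We use two standard facts \cite{Qui}, \cite[Section 10]{Bjo}. First, an order-preserving self-map $\rho$ with $\rho(x)\ge x$ for all $x$ is a homotopy equivalence onto its image. The second is Quillen's fibre lemma: if $\phi:\mathcal R\to\mathcal R'$ is order-preserving, and $\mathcal R'$ and all the sets $\phi^{-1}(\mathcal R'_{\le z})$ are $k$-connected, then $\mathcal R$ is $k$-connected.

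\begin{lemma}\label{lem:connected}
Let $h:\mathbb R^\Pi\to\mathbb R$ be linear, and let $c\ge\max\{0,h(\Pi)\}$. Then
\[
\qc_{h,c}=\{x\in\qc: h(P)\le c\text{ for all }P\in\vtx(x)\}
\]
is $(N-1)$-connected.
\end{lemma}

\begin{proof}
We start with a fact familiar from \cite{BS}. If a polytope meets a closed half-space, then its faces contained in that half-space form a contractible complex. Indeed, enlarge the half-space slightly so that its boundary contains no vertex. The intersection with the polytope is convex. Each face crossing the boundary contributes a cell to this intersection, and that cell has a facet in the boundary. Collapse these cells through these facets in order of decreasing dimension. What remains is the stated complex. It follows that the poset of faces of dimension at most $N$ inside the half-space is $(N-1)$-connected.

The point $(\frac12,\ldots,\frac12)$ lies in $\Delta$, and $h\circ\iota$ takes the value $h(\Pi)/2\le c$ there. So the poset $\mathcal R$ of faces $\tau$ with $\dim\tau\le N$ and $h\circ\iota\le c$ on $\tau$ is $(N-1)$-connected. Project $\qc_{h,c}$ to $\mathcal R$, and fix $\tau\in\mathcal R$. On the preimage of $\mathcal R_{\le\tau}$, the map $(\tau',\sigma)\mapsto(\tau,\sigma)$ is a homotopy equivalence onto its image. This image is the poset of faces of $\square_\tau$ of dimension at most $N$ on which $h\le c$. It is $(N-1)$-connected, since $h\le c$ on $\iota(\tau)\subset\square_\tau$. The fibre lemma finishes the proof.
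\end{proof}

\subsection{Gluing the Local Cuts}\label{sec:glue}
From now on $g$ is the generic $q\times q$ matrix, and $\LL$ is the field of rational functions in its entries.

\begin{lemma}\label{lem:blowup}
There are a smooth projective variety $Y$ of dimension $N$ with function field $\LL$ and an effective divisor $D$ on $Y$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $j\ge0$, we have $H^0(Y,\oc_Y(jD))=\kk[g]_{\le j}$, and $H^i(Y,\oc_Y(jD))=0$ for all $i>0$.
\item Over the local ring $\oc$ of any closed point, $g=u\diag(t_1,\ldots,t_q)u'$ with $u,u'\in\gl_q(\oc)$ and $t_i\in\LL^\times$. The modules $t_1^{w_1}\cdots t_q^{w_q}\oc$ with integer exponents $|w_i|\le|\Pi|$ are totally ordered by inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactify the space of matrices to $\mathbb P^N$. By Hironaka's principalization theorem \cite{Hir}, any finite list of nonzero coherent fractional ideals on a smooth projective variety becomes invertible after a sequence of blow-ups with smooth centres. Apply this first to the fractional ideals $\mathcal D_j$ generated by the $j\times j$ minors of $g$. Put $\mathcal D_0=\oc_Y$ and $\mathcal T^w=\prod_j(\mathcal D_j\mathcal D_{j-1}^{-1})^{w_j}$. Then apply it to all $\mathcal T^w+\mathcal T^{w'}$ with exponents in the stated range. Let $\pi:Y\to\mathbb P^N$ be the result, and let $D$ be the pullback of the hyperplane at infinity.

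A composition of such blow-ups has $\pi_*\oc_Y=\oc_{\mathbb P^N}$ and $R^i\pi_*\oc_Y=0$ for $i>0$. So (a) follows from the projection formula and the cohomology of $\oc_{\mathbb P^N}(j)$ \cite[III.5]{Har}.

For (b), Nakayama's lemma says that every generating set of a nonzero cyclic $\oc$-module contains a generator. Thus some entry $t_1$ of $g$ divides all the others, and row and column operations over $\oc$ bring $g$ to the form $t_1\oplus g'$. The module generated by the $(j+1)$-minors of $g$ is $t_1$ times the module generated by the $j$-minors of $g'$. By induction we reach a diagonal form in which $t_1\cdots t_j$ generates $\mathcal D_j$. Finally, $t^w\oc+t^{w'}\oc$ is cyclic, so it equals one of its two summands.
\end{proof}

\begin{lemma}\label{lem:glue}
Every $f\in M^{\gl_q}$ has the form $\sum_{P\in\mathcal P}g_P\,m_P(g)$ with $m_P\in M\otimes\kk[g]_{\le N}$.
\end{lemma}

\begin{proof}
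We work with subsheaves of the constant sheaf $M\otimes\LL$ on $Y$. For $P\subset\Pi$, put
\[
\Lambda_P=g_P(M\otimes\oc_Y).
\]
Each $\Lambda_P$ is a trivial vector bundle. Since $g_\Pi f=f$, the tensor $f$ is a global section of $\nc=\Lambda_\varnothing\cap\Lambda_\Pi$.

\medskip\noindent\emph{Step 1: two complexes.}
For $x\in\qc$, put
\[
\nc_x=\nc\cap\bigcap_{P\in\vtx(x)}\Lambda_P .
\]
For a face $\sigma$ of $[0,1]^\Pi$, let $P(\sigma)$ be the vertex of $\sigma$ obtained by setting its free left ports to $1$ and its free right ports to $0$. For $x=(\tau,\sigma)\in\qc$, put
\[
\cc_x=\Lambda_{P(\sigma)}\big((N-\dim\sigma)D\big).
\]
Then $\nc_x\subset\cc_x$, because $P(\sigma)\in\vtx(x)$ and $\dim\sigma\le N$.

Let $x'=(\tau',\sigma')\le x$. Clearly $\nc_x\subset\nc_{x'}$. We claim that also $\cc_x\subset\cc_{x'}$. The entries of $g$ are sections of $\oc_Y(D)$, so
\[
g(V\otimes\oc_Y)\subset V\otimes\oc_Y(D)\qquad\text{and}\qquad V^*\otimes\oc_Y\subset g^{-\top}\big(V^*\otimes\oc_Y(D)\big).
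\]
Hence $\Lambda_P\subset\Lambda_{P'}(D)$ whenever $P'$ arises from $P$ by removing a left port or adding a right port. The set $P(\sigma')$ arises from $P(\sigma)$ by at most $\dim\sigma-\dim\sigma'$ such moves, which proves the claim.

We can now define bounded complexes of coherent sheaves by
\[
\nc_j=\bigoplus_{x_0<\cdots<x_j}\nc_{x_j},\qquad \cc_j=\bigoplus_{x_0<\cdots<x_j}\cc_{x_j}\qquad(j\ge0).
\]
The sums run over chains in $\qc$, and the differentials are the simplicial boundary maps, formed with the inclusions above. There is an inclusion $\nc_\bullet\to\cc_\bullet$. Summation gives augmentations $\nc_0\to\nc$ and $\cc_0\to M\otimes\LL$ compatible with it.

\medskip\noindent\emph{Step 2: the sequence $\nc_N\to\nc_{N-1}\to\cdots\to\nc_0\to\nc\to0$ is exact.}
It suffices to check this over the local ring $\oc$ of a closed point. Write $g=utu'$ as in Lemma \ref{lem:blowup}(b). The operators $u'_P$ and $u_{\Pi\setminus P}$ preserve $M\otimes\oc$, so the stalk of $\Lambda_P$ is $u_\Pi t_P(M\otimes\oc)$. Thus the single basis $(u_\Pi e_\kappa)$ splits all these stalks. The $\kappa$-component of $\Lambda_P$ is
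\[
L_P=\Big(\prod_{p\in P}t_{\kappa(p)}^{\pm1}\Big)\oc ,
\]
with exponent $+1$ at left ports and $-1$ at right ports. The stalk of the augmented complex is a direct sum over $\kappa$, so we fix $\kappa$.

Let $\nu$ be the order valuation of the regular local ring $\oc$, and put $h(P)=\sum_{p\in P}\pm\nu(t_{\kappa(p)})$, with the same signs. This is a linear function of $P$. The modules $L_P$ form a chain, and $\nu$ is zero on units and positive on the maximal ideal. Hence $L_P\supset L_{P'}$ if and only if $h(P)\le h(P')$.

Put $c_0=\max\{0,h(\Pi)\}$, and let $c_0<c_1<\cdots<c_k$ be the values $h(P)$ that are at least $c_0$. Let $L^0\supset\cdots\supset L^k$ be the corresponding modules, and put $L^{k+1}=0$. The $\kappa$-component of $\nc$ is $L^0$. The $\kappa$-component of $\nc_x$ is $L^i$ for the least $i$ with $x\in\qc_{h,c_i}$. Filter the augmented complex by intersecting each summand with $L^i$. The $i$th graded piece is then the augmented chain complex of $\qc_{h,c_i}$ with coefficients in $L^i/L^{i+1}$. By Lemma \ref{lem:connected}, it has no homology in degrees $-1,\ldots,N-1$. The filtration is finite, so the same holds for the whole complex.

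\medskip\noindent\emph{Step 3: global sections.}
Place $\nc_j$ and $\cc_j$ in cohomological degree $-j$. Let $\widetilde\nc$ be the augmented complex, with $\nc$ in degree $1$. By Step 2, its cohomology sheaves lie in degrees at most $-N$. Sheaf cohomology on $Y$ vanishes above degree $\dim Y=N$ \cite[III.2.7]{Har}, so the hypercohomology group $\mathbb H^1(Y,\widetilde\nc)$ is zero. Therefore
\[
\mathbb H^0(Y,\nc_\bullet)\longrightarrow H^0(Y,\nc)
\]
is surjective. Lift $f$, and map the lift to $\mathbb H^0(Y,\cc_\bullet)$. The augmentation sends the resulting class to $f\in M\otimes\LL$.

By Lemma \ref{lem:blowup}(a), no $\cc_j$ has higher cohomology. So $\mathbb H^0(Y,\cc_\bullet)$ is a quotient of $H^0(Y,\cc_0)$, and
\[
f\in\sum_{x\in\qc}H^0(Y,\cc_x)\subset\sum_{P\in\mathcal P}g_P\big(M\otimes\kk[g]_{\le N}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:separator}]
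By Lemmas \ref{lem:glue} and \ref{lem:cut}, the invariants are spanned by wirings with at most $N$ edges between $P$ and $\Pi\setminus P$, where $P$ is a vertex of some $\square_\tau$ with $\dim\tau\le N$. This $P$ contains every port of $A(\tau)$ and no port of $B(\tau)$. So at most $N$ edges join $A(\tau)$ to $B(\tau)$. Let $S$ consist of $S(\tau)$ and one end of each such edge, and put $A=A(\tau)\setminus S$ and $B=B(\tau)\setminus S$. The required bounds follow from \eqref{eq:face}.
\end{proof}

\subsection{From Separators to Treewidth}
The last step adapts the recursion of Robertson and Seymour \cite{RS}. It works because the two sides of a separator can be rewired independently.

\begin{proof}[Proof of Theorem \ref{thm:rewire}]
Put $s=2q^2+1$. We prove the following by induction on the number $n$ of vertices. For every wiring $\omega$ and every set $X$ of at most $2s+2$ vertices, $[\omega]$ is a combination of tensors of wirings that have a tree decomposition with bags of size at most $3s+2$, one of which contains $X$. This gives treewidth at most $3s+1=6q^2+4$.

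If $n\le3s+2$, one bag suffices. Otherwise enlarge $X$ to size exactly $2s+2$. By Proposition \ref{prop:separator} and linearity, we may assume that $\omega$ itself has a partition $(A,S,B)$ as described there. Then $|A\cap X|\ge(2s+2)-s-(s+1)=1$, and likewise $B$ is nonempty.

Let $\omega_A$ consist of the edges with an end in $A$. Regard it as a wiring of the frame with vertex set $A\cup S$ whose ports are the ends of these edges. In the same way the remaining edges form a wiring $\omega_B$ on $B\cup S$. Then $[\omega]=[\omega_A]\otimes[\omega_B]$, and both frames have fewer than $n$ vertices. Apply the induction hypothesis with the sets $(X\cap A)\cup S$ and $(X\cap B)\cup S$, which have size at most $2s+1$, and expand the tensor product.

Each term is a wiring of the original frame. It is the union of two wirings that share only the vertices of $S$. Join their tree decompositions by a new bag $X\cup S$, adjacent to a bag containing $(X\cap A)\cup S$ in the first and to a bag containing $(X\cap B)\cup S$ in the second. The result is a tree decomposition, and the new bag has size at most $3s+2$.
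\end{proof}

\begin{corollary}\label{cor:span}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Bijective sets with values in any commutative $\mathbb Q$-algebra agree on all grids if they agree on the connected grids of treewidth at most $6q^2+4$.
\item Every space $\prop\fc_{\ell,r}$ is spanned by signatures of $\fc$-gadgets of treewidth at most $6q^2+4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:holant}, since Holant values multiply over components. For (b), attach a new unary vertex to each dangling end and apply Theorem \ref{thm:rewire}. Assigning standard basis vectors to the new vertices gives the desired identity entry by entry.
\end{proof}

\section{The Unconditional Converse}
\begin{theorem}[second main theorem]\label{thm:converse}
For bijective $\fc=(F_i)$ and $\gc=(G_i)$ in $\tc$, finite or infinite, the following are equivalent.
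\begin{enumerate}[label=(\arabic*),nosep]
\item $\fc$ and $\gc$ agree on every connected grid of treewidth at most $6q^2+4$.
\item $\fc$ and $\gc$ are indistinguishable.
\item $\overline{\gl_q\fc}\cap\overline{\gl_q\gc}\ne\varnothing$.
\item There are $T\in\gl_q$, $\fc$-vanishing $Z_i\in\prop\fc$ and $\gc$-vanishing $Z_i'\in\prop\gc$ such that, for every $i$, we have $T\cdot(F_i-Z_i)=G_i-Z_i'$.
\end{enumerate}
\end{theorem}

We first split every set into a quantum-nonvanishing part and a vanishing part. Both are realized by quantum gadgets, just as the two Jordan components of a matrix are polynomials in that matrix.

\begin{proposition}[Jordan decomposition]\label{prop:jordan}
For every $\fc=(F_i)$ there is a reductive $H\subset\gl_q$ such that the set $\fc_s=(F_i^H)$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $\fc_s\in\overline{\gl_q\fc}$.
\item $\prop{\fc_s}=\tc^H\subset\prop\fc$, and $\fc_s$ is quantum-nonvanishing.
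\item A signature $K\in\prop\fc$ is $\fc$-vanishing if and only if $K^H=0$. In particular, every $F_i-F_i^H$ is $\fc$-vanishing.
\item There is a finite index set $J_0$ such that $\fc_s|_J$ has a closed $\gl_q$-orbit for all finite $J\supset J_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $H$ minimal among the closed reductive subgroups with $\tc^H\subset\prop\fc$. This is possible because $\gl_q$ qualifies by \ref{fft} and the Zariski topology is Noetherian. We claim that every finite tuple $x$ of members of $\prop\fc$ satisfies
\begin{equation}\label{eq:limit}
x^H\in\overline{Hx}.
\end{equation}
By \ref{luna}, there is an equivariant morphism $\rho$ from $\overline{Hx}$ onto its closed orbit. Put $y=\rho(x)$. By \ref{extend} and \ref{polar}, the components of $y$ are sums of contractions of components of $x$ with members of $\tc^H$. So they lie in $\prop\fc$. The stabilizer $H_y$ is reductive by \ref{closed}. For $K\in\tc^{H_y}$, the rule $a\cdot y\mapsto a\cdot K$ defines an equivariant morphism on the closed orbit $Hy\cong H/H_y$. Applying \ref{extend} and \ref{polar} again gives $K\in\prop\fc$. Minimality now forces $H_y=H$. The projection onto the invariants is constant on $\overline{Hx}$, so $y=y^H=x^H$. This proves \eqref{eq:limit}, and with it (a).

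A quantum gadget defines an equivariant polynomial map $\gamma$ of the signatures it uses. The map $z\mapsto\gamma(z)^H$ is constant on $\overline{Hx}$, and $\gamma(x^H)$ is $H$-invariant. So \eqref{eq:limit} gives
\begin{equation}\label{eq:hom}
\gamma(x)^H=\gamma(x^H).
\end{equation}
Every $K\in\tc^H$ equals $\gamma(\fc)$ for some quantum gadget $\gamma$, and then $K=K^H=\gamma(\fc_s)$. Conversely, every $\fc_s$-gadget is $H$-invariant. So $\prop{\fc_s}=\tc^H$. The pairing is nondegenerate on $\tc^H$, since $\langle K,K'\rangle=\langle K,(K')^H\rangle$ for $K\in\tc^H$ and arbitrary $K'$. This proves (b). For $K,K'\in\prop\fc$, equation \eqref{eq:hom} gives $\langle K,K'\rangle=\langle K^H,(K')^H\rangle$. Together with (b), this proves (c).

The ring $\kk[\gl_q]$ is spanned by the entries of the functions $g\mapsto g\cdot K$ with $K\in\tc$. Averaging over $H$ on the right shows that $\kk[\gl_q/H]$ is spanned by those with $K\in\tc^H=\prop{\fc_s}$. It is therefore generated by the entries of the functions $g\mapsto g\cdot F_i^H$. By \ref{affine}, a finite set $J_0$ of indices suffices. For finite $J\supset J_0$, the map $gH\mapsto g\cdot\fc_s|_J$ is then surjective on coordinate rings. So it is a closed immersion, which proves (d).
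\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The equivalence of (1) and (2) is Corollary \ref{cor:span}(a). Each Holant value is an invariant polynomial in finitely many signatures, so (3) implies (2).

Assume (4), and expand the value of a grid over $(F_i-Z_i)$ by multilinearity. A term that contains some $Z_i$ has the form $\langle Z_i,K\rangle$ with $K\in\prop\fc$, so it is zero. Hence $(F_i-Z_i)$ is indistinguishable from $\fc$. The same holds on the side of $\gc$, and the Holant theorem gives (2).

Assume (2). By Proposition \ref{prop:jordan}(a), $\fc_s$ and $\gc_s$ are indistinguishable. For every finite $J$ containing the two sets $J_0$ from part (d), the restrictions $\fc_s|_J$ and $\gc_s|_J$ have closed orbits. These orbits coincide by \ref{polar} and \ref{closed}. So the sets
\[
\{T\in\gl_q: T\cdot\fc_s|_J=\gc_s|_J\}
\]
form a downward directed family of nonempty closed sets. By Noetherianity the family has a least member, and any $T$ in it satisfies $T\cdot\fc_s=\gc_s$. Now part (a) gives (3), and part (c) gives (4).
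\end{proof}

The next corollary contains both the conditional converse \cite[Theorem 4.2]{CY} and its variant for matrices \cite[Theorem 5.2]{CY}. It allows mixed signatures, uses only grids of bounded treewidth, and asks for nonvanishing only at the given shapes.

\begin{corollary}\label{cor:conditional}
If $\fc$ is $(\ell,r)$-quantum-nonvanishing for each shape $(\ell,r)$ occurring in $\fc$, then $\fc$ is quantum-nonvanishing. For finite $\fc$, this holds if and only if $\gl_q\fc$ is closed. Two bijective sets with this nonvanishing property are related by a holographic transformation if and only if they agree on the connected grids of treewidth at most $6q^2+4$.
\end{corollary}

\begin{proof}
The hypothesis forces $F_i=F_i^H$ for every $i$, so $\fc=\fc_s$. This set is quantum-nonvanishing, and its orbit is closed if it is finite. Conversely, a closed orbit contains $\fc_s$, and holographic transformations preserve quantum-nonvanishing. The last claim is Theorem \ref{thm:converse} with $Z_i=Z_i'=0$.
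\end{proof}

\section{The Quadratic Lower Bound}
\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following hold for all sufficiently large $q$.
\begin{enumerate}[label=(\alph*),nosep]
\item The tensor of some cubic bipartite wiring is not in the span of the tensors of wirings of treewidth at most $cq^2$.
\item Over some commutative $\kk$-algebra, a finite set of ternary signatures on domain size $q$ agrees with the all-zero set on the grids of treewidth at most $cq^2$, but not on all grids.
\item Some finite $0/1$-valued set on domain size $q+2$ has a gadget whose signature is not in the span of the signatures of its gadgets of treewidth at most $cq^2$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:rewire} and both parts of Corollary \ref{cor:span} are optimal up to a constant factor. The reason is that wirings with at most $q^2/16$ edges satisfy few linear relations, while most of them are expanders.

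\begin{proof}
Let $n=\lfloor q^2/48\rfloor$ and $m=3n$. Take the frame with $n$ \emph{left vertices}, each with three left ports, and $n$ \emph{right vertices}, each with three right ports. It has $m!$ wirings.

By Schur--Weyl duality and the Robinson--Schensted correspondence, the dimension of the span of their tensors is the number of permutations of $[m]$ with no decreasing subsequence of length $q+1$ (see \cite{Rai}). The proportion of permutations that have such a subsequence is at most
\[
\binom m{q+1}\frac1{(q+1)!}\le\Big(\frac{e^2m}{(q+1)^2}\Big)^{q+1}\le2^{-q-1}.
\]
So the dimension exceeds $m!/2$.

Put $\epsilon=1/100$. Call a wiring \emph{expanding} if every nonempty set $L$ of at most $n/2$ left vertices has more than $(1+\epsilon)|L|$ neighbours. We count the other wirings as in \cite{Pin}. Let $1\le a\le n/2$ and $j=\lfloor\epsilon a\rfloor$. For a uniformly random wiring, the probability that some set of size $a$ fails is at most
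\[
\binom na\binom n{a+j}\frac{\binom{3a+3j}{3a}}{\binom{3n}{3a}}
\le\frac{\binom nj\binom{6a}{3j}}{\binom na}
\le\Big[\Big(\frac{en}{\epsilon a}\Big)^{\epsilon}\Big(\frac{2e}{\epsilon}\Big)^{3\epsilon}\frac an\Big]^a
\le\Big[1.3\Big(\frac an\Big)^{0.99}\Big]^a .
\]
The first step uses $\binom{3n}{3a}\ge\binom na^3$ and $\binom n{a+j}\le\binom na\binom nj$. The last expression is at most $(2/3)^a$, and for fixed $a$ it tends to $0$ as $n\to\infty$. So its sum over $a$ tends to $0$. For large $q$, fewer than $m!/2$ wirings are non-expanding. Hence some $[\omega_0]$ lies outside the span of their tensors.

An expanding wiring is connected, since each component has equally many left and right vertices. Suppose it had a tree decomposition with bags of size at most $t\le n/800$. Deleting a suitable bag $S$ leaves components with at most $n/2$ left vertices each. Some union of these components has left vertex set $L$ with $n/4\le|L|\le n/2$. Let $R$ be its set of right vertices. All neighbours of $R$ lie in $L\cup S$, so $|R|\le|L|+t$ by regularity. Then $L$ has at most $|L|+2t\le(1+\epsilon)|L|$ neighbours, a contradiction. For a suitable $c>0$ and large $q$, every expanding wiring therefore has treewidth greater than $cq^2$. This proves (a).

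For (b), let $\xc$ have one signature for each of the $2n$ vertices, with independent variables as entries. The value of a wiring of our frame is then a polynomial whose coefficients are the entries of its tensor. Let $p_0$ be the value of $\omega_0$. Let $\mathfrak a\subset\kk[\xc]$ be the ideal generated by the values of all nonempty $\xc$-grids of treewidth at most $cq^2$.

Suppose $p_0\in\mathfrak a$. Project onto the invariants and use \ref{polar}. This writes $p_0$ as a combination of values of grids, each with a component of treewidth at most $cq^2$. Keep only the terms of degree one in each signature. They are values of wirings of our frame, none of them expanding, which contradicts the choice of $\omega_0$. So $p_0\notin\mathfrak a$, and the image of $\xc$ over $\kk[\xc]/\mathfrak a$ proves (b).

For (c), number the variables $x_0,\ldots,x_{k-1}$, and put $b=2n+1$ and $d=b^k$. Add two elements $\alpha,\beta$ to the domain. Give each signature of $\xc$ an extra $d$ left inputs, and replace its entry $x_j$ by the tensor
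\[
e_\alpha^{\otimes b^j}\otimes e_\beta^{\otimes(d-b^j)}
\]
on those inputs. The three original inputs remain supported on $[q]$.

Take a gadget of shape $(2nd,0)$ over the new set, and contract each dangling edge with $ze_\alpha^*+e_\beta^*$, where $z$ is a variable. No right input accepts $\alpha$ or $\beta$, so the result is zero unless the dangling edges are exactly the extra inputs. In that case the gadget has $2n$ vertices, and the result is the value of the underlying $\xc$-grid at $x_j=z^{b^j}$. This substitution is injective on polynomials of degree $2n$. So if the gadget arising from $\omega_0$ were in the span of the gadgets of treewidth at most $cq^2$, we would get $p_0\in\mathfrak a$.
\end{proof}

For distinguishing two field-valued sets we have only a linear lower bound. By \cite{CFI,Dvo}, for infinitely many $q$ there are non-isomorphic graphs on $q$ vertices with equal homomorphism counts from all graphs of treewidth at most $c'q$, where $c'>0$ is a constant. Take all equality signatures on the left and an adjacency matrix on the right. The two resulting sets are distinguishable by Lov\'asz's theorem \cite{Lov}, but they agree on the grids of treewidth at most $c'q$. We leave open where between $q$ and $q^2$ the threshold for fields lies.

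\section{More Corollaries of the Main Theorems}
\subsection{Non-Bipartite Holant and Bounded-Degree Homomorphisms}
In a non-bipartite grid there is no distinction between left and right, and an edge may join any two inputs.

\begin{corollary}
On domain size $q$, the value of a non-bipartite grid is a rational linear combination of the values of its rewirings of treewidth at most $6q^2+4$, with coefficients independent of the signatures. In particular, two real signature sets are related by a real orthogonal transformation if and only if they agree on the non-bipartite grids of treewidth at most $6q^2+4$.
\end{corollary}

\begin{proof}
Regard all inputs as right inputs, and subdivide each edge by a binary equality with two left inputs. Apply Theorem \ref{thm:rewire}, and then suppress the equality vertices, which does not increase treewidth. The second claim follows because real sets that agree on all non-bipartite grids are orthogonally equivalent \cite{You}.
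\end{proof}

\begin{corollary}
For every $d$, two simple graphs on $q$ vertices have equal homomorphism counts from all graphs of maximum degree at most $d$ if and only if they have equal counts from those that also have treewidth at most $6q^2+4$.
\end{corollary}

\begin{proof}
As in \cite{CY}, take the equality signatures of arity at most $d$ on the left and the adjacency matrix on the right. A grid is the subdivision of a multigraph of maximum degree at most $d$, and its value counts the homomorphisms from that multigraph. This count is zero if there is a loop. Otherwise it equals the count from the underlying simple graph, whose treewidth is at most that of the grid. Isolated vertices contribute a factor $q$ on both sides. Now apply Corollary \ref{cor:span}(a).
\end{proof}

\subsection{Deciding Indistinguishability by Linear Algebra}
The decision procedure of \cite{CY} uses generators of an invariant ring. Bounded treewidth gives a direct procedure, which also tests quantum-nonvanishing.

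\begin{corollary}
Let $\fc$ and $\gc$ be nonempty finite bijective sets with arities at most $d$, where $d\ge1$ and $q\ge2$. With $|\fc|\cdot q^{O(dq^2)}$ field operations and zero tests, one can decide whether $\fc$ and $\gc$ are indistinguishable and whether $\fc$ is quantum-nonvanishing.
\end{corollary}

\begin{proof}
Put $w=6q^2+4$ and $k=2d(w+2)$. Consider families of subspaces $U_{\ell,r}\subset\tc_{\ell,r}\oplus\tc_{\ell,r}$ with $\ell+r\le k$. Take the least family that contains $(1,1)$, the pair of wires and all pairs $(F_i,G_i)$, and that is closed under componentwise reordering of inputs, contraction, and tensor products of arity at most $k$. Its total dimension is $q^{O(k)}$. Repeatedly applying these operations to a basis therefore computes it within the stated bound. Each of its elements is the pair of signatures of a quantum gadget.

Conversely, take a gadget of treewidth at most $w$ with at most $d$ dangling ends. Choose a rooted tree decomposition of width at most $w$ with at most two children per node, in which each vertex is assigned to its own leaf whose bag contains it. Consider the vertices assigned below a node. Every edge from them to another vertex has an end in the bag of that node, so they form a gadget of arity at most $d(w+1)+d=k/2$. This gadget arises from those of the children by a tensor product and contractions. After adding any bare wires, we see that the pair of signatures of the whole gadget lies in $U$.

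By Corollary \ref{cor:span}(a), $\fc$ and $\gc$ are indistinguishable exactly when $U_{0,0}$ is the diagonal. By Corollary \ref{cor:span}(b), the first projection of $U_{\ell,r}$ is $\prop\fc_{\ell,r}$ whenever $\ell+r\le d$. By Corollary \ref{cor:conditional}, quantum-nonvanishing is then decided by the ranks of the pairings between these spaces.
\end{proof}

\begin{thebibliography}{AMN+23}
\small
\bibitem[AMN+23]{AMN} A. Acuaviva, V. Makam, H. Nieuwboer, D. P\'erez-Garc\'ia, F. Sittner, M. Walter, and F. Witteveen. The minimal canonical form of a tensor network. FOCS 2023. arXiv:2209.14358.
\bibitem[AK02]{AK} Y. Andr\'e and B. Kahn. Nilpotence, radicaux et structures mono\"idales. With an appendix by P. O'Sullivan. \emph{Rend. Sem. Mat. Univ. Padova} 108 (2002).
\bibitem[BG81]{BG} I. B\'ar\'any and V. S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.} 41 (1981).
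\bibitem[BS98]{BS} D. Bayer and B. Sturmfels. Cellular resolutions of monomial modules. \emph{J. Reine Angew. Math.} 502 (1998).
\bibitem[Bj\"o95]{Bjo} A. Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}. Elsevier, 1995.
\bibitem[CFI92]{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992).
\bibitem[CGW16]{CGW} J.-Y. Cai, H. Guo, and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. \emph{SIAM J. Comput.} 45 (2016).
\bibitem[CY25]{CY} J.-Y. Cai and B. Young. Vanishing signatures, orbit closure, and the converse of the Holant theorem. arXiv:2509.10991, 2025.
\bibitem[DGR18]{DGR} H. Dell, M. Grohe, and G. Rattan. Lov\'asz meets Weisfeiler and Leman. ICALP 2018.
\bibitem[Der01]{Der} H. Derksen. Polynomial bounds for rings of invariants. \emph{Proc. Amer. Math. Soc.} 129 (2001).
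\bibitem[DM20]{DM20} H. Derksen and V. Makam. An exponential lower bound for the degrees of invariants of cubic forms and tensor actions. \emph{Adv. Math.} 368 (2020).
\bibitem[DM23]{DM23} H. Derksen and V. Makam. Invariant theory and wheeled PROPs. \emph{J. Pure Appl. Algebra} 227 (2023).
\bibitem[Dvo10]{Dvo} Z. Dvo\v r\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory} 64 (2010).
\bibitem[GV78]{GV} V. Gatti and E. Viniberghi. Spinors of 13-dimensional space. \emph{Adv. Math.} 30 (1978).
\bibitem[GW09]{GW} R. Goodman and N. R. Wallach. \emph{Symmetry, Representations, and Invariants}. Springer, 2009.
\bibitem[Har77]{Har} R. Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.
\bibitem[Hir64]{Hir} H. Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero, I and II. \emph{Ann. of Math.} 79 (1964).
\bibitem[Laz04]{Laz} R. Lazarsfeld. \emph{Positivity in Algebraic Geometry II}. Springer, 2004.
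\bibitem[LT81]{LT} J. Lipman and B. Teissier. Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals. \emph{Michigan Math. J.} 28 (1981).
\bibitem[Lov67]{Lov} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem[Lun73]{Lun} D. Luna. Slices \'etales. \emph{M\'em. Soc. Math. France} 33 (1973).
\bibitem[MS08]{MS} I. L. Markov and Y. Shi. Simulating quantum computation by contracting tensor networks. \emph{SIAM J. Comput.} 38 (2008).
\bibitem[MFK94]{MFK} D. Mumford, J. Fogarty, and F. Kirwan. \emph{Geometric Invariant Theory}. 3rd ed. Springer, 1994.
\bibitem[Pin73]{Pin} M. S. Pinsker. On the complexity of a concentrator. 7th International Teletraffic Congress, 1973.
\bibitem[PV94]{PV} V. L. Popov and E. B. Vinberg. Invariant theory. In \emph{Algebraic Geometry IV}. Springer, 1994.
\bibitem[Qui78]{Qui} D. Quillen. Homotopy properties of the poset of nontrivial $p$-subgroups of a group. \emph{Adv. Math.} 28 (1978).
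\bibitem[Rai98]{Rai} E. M. Rains. Increasing subsequences and the classical groups. \emph{Electron. J. Combin.} 5 (1998).
\bibitem[RS95]{RS} N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem[Val08]{Val} L. G. Valiant. Holographic algorithms. \emph{SIAM J. Comput.} 37 (2008).
\bibitem[Xia10]{Xia} M. Xia. Holographic reduction: a domain changed application and its partial converse theorems. ICALP 2010.
\bibitem[You24]{You} B. Young. The converse of the real orthogonal Holant theorem. arXiv:2409.06911, 2024.
\bibitem[Zho26]{Zho} Y. Zhou. A classification framework for complex-valued Holant problems on arbitrary finite fields. arXiv:2612.24187, 2026.
\end{thebibliography}

\end{document}
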